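\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\wG}{\widehat G}
\newcommand{\wT}{\widehat T}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{Character theory at an element of prime order}
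\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 22E46; Secondary 17B08, 20G05}

\begin{abstract}
Let $G$ be a simple complex algebraic group, $p$ a good prime for $G$, and $x\in G$ any element of order $p$ in the adjoint group. An irreducible character $\Theta_\lambda$ of $G$ determines the element $s=(\lambda+\rho)(e^{2\pi i/p})$ of the dual group, and the centralizers of $x$ and $s$ determine two Richardson nilpotent orbits $\OO_x$ and $\OO_s$. We prove that the characters belonging to $s$ all vanish at $x$ if and only if $\OO_x$ is not in the closure of $\OO_s$. If the two orbits coincide, none of these characters vanishes at $x$. For regular elements of $\SL_n(\C)$ this is Chebotarev's theorem that all minors of the Fourier matrix of prime order are nonzero.

The theorem has one exception, the centralizer of type $A_4+A_1$ in $E_7$, and we show that it is false there. With no exception, every irreducible character has a unique largest orbit $\OO_x$ with $\Theta_\lambda(x)\ne0$. We also prove that, for Levi centralizers, the criterion is asymptotically exact for elements of arbitrary order.
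\end{abstract}

\maketitle
\tableofcontents

\part*{Part A: Characters and nilpotent orbits}

\section{Introduction}

For a finite group, the systematic zeros of characters at a $p$-element $x$ are explained by Brauer's theory. The irreducible characters fall into blocks, each block has a defect group, and the characters of a block all vanish at $x$ exactly when no conjugate of $x$ lies in the defect group. The purpose of this paper is to prove a theorem of this shape for a simple complex algebraic group $G$, or equivalently for its compact form. The place of the defect group is taken by the closure of a nilpotent orbit.

Let $\Theta_\lambda$ be the irreducible character of highest weight $\lambda$, and let $x\in G$ have order $d$ in the adjoint group. The value $\Theta_\lambda(x)$ is controlled by the element $s=(\lambda+\rho)(e^{2\pi i/d})$ of the dual group $\wG$. When $x$ is the Coxeter element, Kostant's theorem \cite{Ko} says that $\Theta_\lambda(x)$ is $\pm1$ if $s$ is regular, and $0$ otherwise. Nadimpalli, Pattanayak and Prasad \cite{NPP} treat the principal element $\rho^\vee(e^{2\pi i/d})$ for every $d$. There, $\Theta_\lambda(x)\neq0$ if and only if the centralizers of $x$ in $G$ and of $s$ in $\wG$ have the same dimension. Their proof rests on the product formula for characters on the principal $\SL_2(\C)$, which is not available at other elements.

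For a general $x$, Prasad asked in \cite[Question 8.1]{NPP} whether $\Theta_\lambda(x)$ vanishes when $s$ has the larger centralizer, and whether it is a constant times the dimension of a representation when the two centralizers have equal dimension. Both statements follow from a comparison of degrees of polynomials, found in the work of Karmakar \cite[Theorem 6.1]{K3}, \cite[Theorem 6.1]{K4}; see also Reeder \cite[\S2]{Re}. We recall it in Proposition \ref{poly}. That argument produces zeros, but it never shows that a value is nonzero. It does not tell whether the constant vanishes, nor what happens when $s$ has the smaller centralizer. These points have been settled by explicit calculation for some small orders, including order $2$ in all types \cite{K1,K2,K3} and order $3$ in the exceptional groups \cite{K4}.

We settle them for all elements whose order is a good prime $p$, apart from one type of centralizer in $E_7$. The centralizers of $x$ and $s$ then have Levi root systems, which define Richardson orbits $\OO_x$ and $\OO_s$ in the Lie algebra of $G$. Our main result, Theorem \ref{main}, is the equivalence
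\[
\Theta_\lambda(x)\neq0\ \text{ for some $\lambda$ belonging to $s$}
\quad\Longleftrightarrow\quad \OO_x\subset\overline{\OO}_s .
\]
When this holds, the value is nonzero for all $\lambda$ belonging to $s$ outside a hypersurface. When $\OO_x=\OO_s$, it is nonzero for every $\lambda$ belonging to $s$. Prasad's inequality is the comparison of the dimensions of the two orbits, so it accounts for only part of the zeros.

The substance of the theorem is the non-vanishing. Already for regular $x$ and $s$ in type $A$, it is Chebotarev's theorem that every minor of the matrix $(e^{2\pi iab/p})_{a,b\in\Z/p}$ is nonzero; see \cite{SL}. As in Chebotarev's proof, we expand in powers of $e^{2\pi i/p}-1$. The leading coefficient turns out to be a product of values of two polynomials lying in the Springer representation of the orbit \emph{dual} to $\OO_x$. We show that these values can be taken prime to $p$ by localization in the cohomology of a Springer fiber with coefficients in $\F_p$. In characteristic zero, this way of relating a Weyl group orbit to a Springer fiber is due to Carrell \cite{Cl}. Sums over the Weyl group similar to ours occur in the modular matrices of $W$-algebras \cite{AvE}.

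The excluded case is that of a centralizer of type $A_4+A_1$ in $E_7$. It corresponds to the exceptional representations of dimension $512$ of the Weyl group, and the theorem really fails there, for every $p\geq7$. We do not treat bad primes. Except for $p=5$ in $E_8$, they are among the orders covered by Karmakar's calculations.

The paper is arranged as follows. Section \ref{notation} lists the facts from Springer theory that we use. Section \ref{sum} expresses character values through an element of the group algebra of the Weyl group and computes its leading term.

Section \ref{prime} contains the main theorem and two consequences. The first is that the zeros of $\Theta_\lambda$ on elements of order $p$ single out one nilpotent orbit, the one which gives the support variety of the induced module in characteristic $p$. The second is an asymptotic form of the theorem for arbitrary orders. Section \ref{springer} contains the geometric argument, and Section \ref{examples} gives examples.

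Part B finishes the proof. What remains for it are type $A$, the primes dividing the order of the Weyl group, and one centralizer in $E_8$. Sections \ref{classical} and \ref{exceptional} deal with the classical and the exceptional groups, and Section \ref{E7} with the exception in $E_7$.

\section{Notation and preliminaries}\label{notation}

Irreducible characters of a connected reductive group are products of characters of its simple factors and of its center. We therefore take $G$ to be simple and simply connected, with Lie algebra $\g$, maximal torus $T$, roots $\Phi\supset\Phi^+$, and Weyl group $W$ with sign character $\eps$. Let $P\supset Q$ be the weight and root lattices, and $P^\vee\supset Q^\vee$ the coweight and coroot lattices. We identify $V=P\otimes\Q$ with its dual by the invariant inner product $(\ ,\ )$ for which long roots have squared length $2$; then $P^\vee\subset P$. The dual torus $\wT\subset\wG$ has cocharacter lattice $P$ and character lattice $Q^\vee$.

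Every prime is good in type $A$. The good primes are $p\geq3$ in types $B,C,D$, they are $p\geq5$ in types $G_2,F_4,E_6,E_7$, and $p\geq 7$ in type $E_8$.

Let $S=\bigoplus S^n$ be the ring of polynomial functions on $V$. All irreducible representations $\tau$ of $W$ are defined over $\Q$, and $b(\tau)$ denotes the least $n$ for which $\tau$ occurs in $S^n$. For a root subsystem $\Psi\subset\Phi$, with Weyl group $W_\Psi$, put
\[
\Pi_\Psi=\prod_{\alpha\in\Psi\cap\Phi^+}(\alpha^\vee,\,\cdot\,)\in S,
\qquad E_\Psi=\Q[W]\,\Pi_\Psi .
\]
The polynomials which are anti-invariant under $W_\Psi$ are the invariant multiples of $\Pi_\Psi$. By Macdonald \cite{Ma}, $E_\Psi$ is irreducible, and $b(E_\Psi)=|\Psi|/2$. More generally, suppose that an irreducible representation $\tau_0$ of $W_\Psi$ occurs exactly once in $S^{b}$, where $b=b(\tau_0)$. Then it generates an irreducible $W$-module $j(\tau_0)\subset S^b$ with $b(j(\tau_0))=b$. This module occurs once in $\Ind_{W_\Psi}^W\tau_0$, and every other constituent $\tau$ has $b(\tau)>b$ \cite[\S11.2]{Ca}.

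A subsystem $\Psi$ is a \emph{Levi subsystem} if $\Psi=\Phi\cap\Q\Psi$. We then write $e_\Psi$ for a regular nilpotent element of the corresponding Levi subalgebra. We write $\OO_\Psi$ for the Richardson orbit, that is, the nilpotent orbit which is dense in the nilradical of a parabolic subalgebra with this Levi factor. Its dimension is $|\Phi|-|\Psi|$. The notation $\OO\leq\OO'$ means $\OO\subset\overline{\OO'}$.

Let $\BB$ be the flag variety, and $\BB_e$ the Springer fiber of a nilpotent $e\in\g$. The Springer correspondence attaches to each irreducible $\tau$ an orbit $\supp\tau$ and a local system on it. Let $\sigma(\OO)$ correspond to the trivial local system on $\OO$, normalized so that $\sigma(\{0\})=\eps$. We use the following known facts.

\begin{itemize}
\item[(S1)] $H^*(\BB_e,\Z)$ is torsion free and vanishes in odd degrees \cite{DLP}. Let $e\in\OO$ and $b=\dim\BB_e$. Then $b(\sigma(\OO))=b$, and $\sigma(\OO)$ occurs once in $S^b$. The map $S^b\to H^{2b}(\BB,\Q)\to H^{2b}(\BB_e,\Q)$ is $W$-equivariant, with image isomorphic to $\sigma(\OO)$ \cite{BM1}. We regard $\sigma(\OO)$ as a subspace of $S^b$.

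\item[(S2)] If $\OO$ is induced from an orbit $\OO_0$ of a Levi subalgebra, then $\sigma(\OO)=j(\sigma(\OO_0))$. In particular $\sigma(\OO_\Psi)=E_\Psi$ \cite{LS}.

\item[(S3)] Let $\Psi$ be the root system of a Levi subgroup $M$. If $\tau$ has a nonzero $W_\Psi$-anti-invariant vector, then $\supp\tau\leq\OO_\Psi$ \cite{BM2}. If $\tau$ occurs in $H^*(\BB_e,\Q)$, then $Ge\leq\supp\tau$ \cite{BM1}. If $e\in{\rm Lie}\,M$, then $H^*(\BB_e,\Q)\cong\Ind_{W_\Psi}^WH^*(\BB^M_e,\Q)$ as ungraded modules \cite{Lu}.

\item[(S4)] Spaltenstein's duality $\OO\mapsto\OO^*$ on the nilpotent orbits of $\g$ reverses the order, and $\OO\leq\OO^{**}$. For an orbit $\OO_0$ of a Levi subalgebra, $(G\OO_0)^*$ is induced from $\OO_0^*$; thus $(Ge_\Psi)^*=\OO_\Psi$. Richardson orbits, and in particular distinguished orbits, are special. For a special orbit, $\sigma(\OO^*)=\sigma(\OO)\otimes\eps$, unless $\sigma(\OO)$ is $\phi_{512,11}$ in $E_7$, or $\phi_{4096,11}$ or $\phi_{4096,26}$ in $E_8$. See \cite[Ch.~III]{Sp}, \cite[\S8.3]{CM} and \cite[Ch.~11--13]{Ca}.
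\end{itemize}

Here $\phi_{n,b}$ has dimension $n$ and $b$-invariant $b$. The three orbits excluded in (S4) are $A_4+A_1$ in $E_7$, and $E_6(a_1)+A_1$ and $A_4+A_1$ in $E_8$. In these groups a Levi subsystem with $11$ positive roots has type $A_4+A_1$, and none has $26$. Hence
\begin{equation}\label{dual}
E_\Psi\otimes\eps=\sigma(\OO_\Psi^*)\quad\text{unless $\Psi$ is of type $A_4+A_1$ in $E_7$ or $E_8$.}
\end{equation}
In those two cases $E_\Psi$ is $\phi_{512,11}$ or $\phi_{4096,11}$, and $E_\Psi\otimes\eps$ is $\phi_{512,12}$ or $\phi_{4096,27}$.

Finally, we need Serre's inequality \cite[Theorem 1 and \S5.1]{EKV}, also proved in \cite[\S3]{NPP}. If $m_1,\dots,m_r$ are the exponents of $\Phi$, then for every $\xi\in P^\vee$,
\begin{equation}\label{serre}
\#\{\alpha\in\Phi^+: p\mid(\alpha,\xi)\}\ \geq\ \sum_i\lfloor m_i/p\rfloor .
\end{equation}

\section{The character at a torsion element: a sum over the Weyl group}\label{sum}

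Let $d\geq1$ and $\zeta=e^{2\pi i/d}$. Let $x\in T$ with $x^d$ central, and $s\in\wT$ with $s^d=1$. Write
\[
x=\exp(2\pi i\xi/d),\quad \xi\in P^\vee,\qquad\qquad s=\nu(\zeta),\quad\nu\in P,
\]
and put
\[
\Phi_x=\{\alpha\in\Phi: d\mid(\alpha,\xi)\},\qquad
\Phi_s=\{\alpha\in\Phi: d\mid(\alpha^\vee,\nu)\}.
\]
We abbreviate $W_{\Phi_x},\Pi_{\Phi_x},E_{\Phi_x}$ to $W_x,\Pi_x,E_x$, and write $\rho_x$ for half the sum of the positive roots in $\Phi_x$. The same notation is used for $s$.

A dominant weight $\lambda$ \emph{belongs to} $s$ if $(\lambda+\rho)(\zeta)=s$. These weights form the set $P^+(s)$ of dominant weights in one coset of $dP$. For $\lambda\in P^+(s)$, the number
\[
d_\lambda=\Pi_s\big((\lambda+\rho)/d\big)\big/\Pi_s(\rho_s)
\]
is the dimension of the irreducible representation of highest weight $(\lambda+\rho)/d-\rho_s$ of the simply connected group with root system $\Phi_s$, as in \cite[\S4]{NPP}.

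Our basic object is
\[
F_{\nu,\xi}(z)=\sum_{w\in W}z^{(\nu,\,w\xi-\xi)}\,w\ \in\ \Z[z,z^{-1}][W].
\]
Its value at $\zeta$ depends only on $\nu$ modulo $dP$ and on $\xi$ modulo $dP^\vee$. For $u\in W$, the element $F_{u\nu,\xi}$ is a power of $z$ times $uF_{\nu,\xi}$. The identities
\[
(\nu,s_\alpha w\xi-w\xi)=-(\nu,\alpha^\vee)(\alpha,w\xi),\qquad
(\nu,ws_\alpha\xi-w\xi)=-(\nu,w\alpha^\vee)(\alpha,\xi)
\]
show that
\begin{equation}\label{biinv}
uF_{\nu,\xi}(\zeta)u'=F_{\nu,\xi}(\zeta)\qquad(u\in W_s,\ u'\in W_x).
\end{equation}

The first assertion of the next proposition is the degree argument of \cite{Re,K3,K4}.

\begin{prop}\label{poly}
There is a unique polynomial $q_{x,s}\in S\otimes\C$ such that
\[
\Theta_\lambda(x)=\lambda(x)\;d_\lambda\;q_{x,s}(\lambda+\rho)\qquad\text{for all }\lambda\in P^+(s).
\]
It is $W_s$-invariant and homogeneous of degree $(|\Phi_x|-|\Phi_s|)/2$, and it is zero if this number is negative. Moreover, $q_{x,s}\neq0$ if and only if $F_{\nu,\xi}(\zeta)$ is a nonzero operator on $E_x\otimes\eps$. In that case $E_x$ has a nonzero $W_s$-anti-invariant vector.
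\end{prop}

\begin{proof}
Split the Weyl numerator according to the cosets $W_xw$, and apply the dimension formula of the centralizer of $x$ to each part. This gives the standard formula
\[
\Theta_\lambda(x)=c_x\sum_{w\in W}\eps(w)\,\big(w(\lambda+\rho)-\rho\big)(x)\;\Pi_x\big(w(\lambda+\rho)\big),
\]
where $c_x^{-1}=|W_x|\,\Pi_x(\rho_x)\prod_{\alpha\in\Phi^+\setminus\Phi_x}(1-\alpha(x)^{-1})$. For $\lambda\in P^+(s)$ we have $(w(\lambda+\rho)-\rho)(x)=\lambda(x)\zeta^{(w\nu-\nu,\xi)}$. Replacing $w$ by $w^{-1}$, we get
\[
\Theta_\lambda(x)=c_x\lambda(x)H(\lambda+\rho),\qquad
H=\sum_w\eps(w)\zeta^{(\nu,w\xi-\xi)}\,w\Pi_x\ \in E_x\otimes\C .
\]
By \eqref{biinv}, $H$ is anti-invariant under $W_s$, so it is an invariant multiple of $\Pi_s$. This gives $q_{x,s}$, which is unique because $P^+(s)$ is Zariski dense.

In $E_x\otimes\eps$, the vector $H$ is the image of $\Pi_x$ under $F_{\nu,\xi}(\zeta)$. By \eqref{biinv} this operator factors through the projection onto the $W_x$-invariants, and these are spanned by $\Pi_x$. So it is nonzero exactly when $H$ is.
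\end{proof}

From now on $d=p$ is a good prime, unless we say otherwise, and $R=\Z_{(p)}$. We call $\xi\in P^\vee$ \emph{reduced} if every $(\alpha,\xi)$ is zero or prime to $p$. We call $\nu\in P$ reduced if every $(\alpha^\vee,\nu)$ is zero or prime to $p$.

\begin{lemma}\label{reduced}
The subsystems $\Phi_x$ and $\Phi_s$ are Levi subsystems, and the classes $\xi+pP^\vee$ and $\nu+pP$ have reduced representatives.
\end{lemma}

\begin{proof}
As $p$ is good, $Q/\Z\Phi_x$ has no $p$-torsion \cite[I, \S4]{SS}. So a root $\alpha\in\Q\Phi_x$ satisfies $n\alpha\in\Z\Phi_x$ with $n$ prime to $p$, and therefore lies in $\Phi_x$. Now extend a basis of $\Phi_x$ to a basis of $\Phi$. The coordinates of $\xi$ on the basis of $\Phi_x$ are multiples of $p$, and we replace them by $0$. For $s$, use the dual root system.
\end{proof}

We always take $\xi$ and $\nu$ reduced. This changes $x$ at most by a central element, which does not affect $q_{x,s}$. The Richardson orbits of $\Phi_x$ and $\Phi_s$ are denoted $\OO_x$ and $\OO_s$; both lie in $\g$.

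To study $F_{\nu,\xi}(\zeta)$ we expand around $z=1$. Put
\[
A_n(\nu,\xi)=\frac1{n!}\sum_{w\in W}(\nu,w\xi)^n\,w\ \in\Q[W].
\]

\begin{lemma}\label{leading}
The element $A_n(\nu,\xi)$ annihilates every irreducible $\tau$ with $b(\tau)>n$. Let $\Lambda$ be an $R[W]$-lattice such that every constituent $\tau$ of $\Lambda\otimes\Q$ has $b(\tau)\geq b$. Then on $\Lambda$,
\[
F_{\nu,\xi}(z)=(z-1)^bF^\flat(z),\qquad F^\flat\in\End_R(\Lambda)[z,z^{-1}],\qquad F^\flat(1)=A_b(\nu,\xi).
\]
If $A_b(\nu,\xi)$ is nonzero on $\Lambda/p\Lambda$, then $F_{\nu,\xi}(\zeta)$ is nonzero on $\Lambda\otimes\C$.
\end{lemma}

\begin{proof}
The function $w\mapsto(\nu,w\xi)^n$ is a matrix coefficient of $S^n$, so the first statement follows from Schur orthogonality. The coefficient of $(z-1)^n$ in $z^{(\nu,w\xi-\xi)}$ is a polynomial in $(\nu,w\xi)$ with leading term $(\nu,w\xi)^n/n!$. This gives the factorization, and division by $(z-1)^b$ preserves integrality. Finally $R[\zeta]/(\zeta-1)=\F_p$, and $F^\flat(\zeta)\equiv F^\flat(1)$ modulo $\zeta-1$.
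\end{proof}

Give $S^b$ the invariant inner product $\langle f,g\rangle=\partial_fg$, where $\partial_f$ is the differential operator obtained from $f$ through $(\ ,\ )$.

\begin{lemma}\label{rankone}
Let $\tau\subset S^b$ be irreducible and of multiplicity one in $S^b$. For $f,g\in\tau$,
\[
\langle A_b(\nu,\xi)f,\,g\rangle=\frac{|W|}{\dim\tau}\,f(\xi)\,g(\nu).
\]
\end{lemma}

\begin{proof}
The polynomial $k_\xi=(\xi,\cdot)^b/b!$ satisfies $\langle k_\xi,f\rangle=f(\xi)$, so $(\nu,w\xi)^b/b!=\langle wk_\xi,k_\nu\rangle$. The left side is therefore $\sum_w\langle wk_\xi,k_\nu\rangle\langle wf,g\rangle$. By Schur orthogonality only the components of $k_\xi$ and $k_\nu$ in $\tau$ contribute, and the sum is $\frac{|W|}{\dim\tau}\langle k_\xi,f\rangle\langle k_\nu,g\rangle$.
\end{proof}

\section{Character values on elements of prime order}\label{prime}

\begin{theorem}\label{main}
Let $p$ be a good prime for $G$. Let $x\in T$ with $x^p$ central, and let $s\in\wT$ with $s^p=1$.
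\begin{enumerate}
\item If $\OO_x\not\leq\OO_s$, then $\Theta_\lambda(x)=0$ for all $\lambda\in P^+(s)$.
\end{enumerate}
Assume that $\Phi_x$ is not of type $A_4+A_1$ if $G$ is of type $E_7$.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $\OO_x=\OO_s$, then $q_{x,s}$ is a nonzero constant. Thus
\[
\Theta_\lambda(x)=q_{x,s}\,\lambda(x)\,d_\lambda\neq0\qquad\text{for all }\lambda\in P^+(s).
\]
\item If $\OO_x<\OO_s$, then $q_{x,s}$ is a nonzero polynomial of degree $\frac12(\dim\OO_s-\dim\OO_x)$. Thus $\Theta_\lambda(x)\neq0$ for all $\lambda\in P^+(s)$ outside a hypersurface.
\end{enumerate}
In the excluded case, {\rm(2)} fails for some pair $(x,s)$ whenever $p\geq7$.
\end{theorem}

Part (1) is immediate. If $q_{x,s}\ne0$, then $E_x=\sigma(\OO_x)$ has a nonzero $W_s$-anti-invariant vector by Proposition \ref{poly}, and (S3) gives $\OO_x\leq\OO_s$. By the same proposition, (2) and (3) amount to the following assertion:
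\begin{equation}\label{goal}
\text{if $\OO_x\leq\OO_s$, then $F_{\nu,\xi}(\zeta)$ is nonzero on $E_x\otimes\eps$.}
\end{equation}
This is proved in Sections \ref{springer}, \ref{classical} and \ref{exceptional}. The last sentence of the theorem is Proposition \ref{counter}. We first derive two consequences.

\begin{corollary}\label{support}
Let $p$ be a good prime, $\lambda$ any dominant weight, and $s=(\lambda+\rho)(e^{2\pi i/p})$. Among the orbits $\OO_x$, with $x^p$ central and $\Theta_\lambda(x)\neq0$, there is a unique largest one, namely $\OO_s$. In particular,
\[
\min\{\dim Z_G(x): x^p\text{ central},\ \Theta_\lambda(x)\neq0\}=\dim Z_{\wG}(s).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{main}(1), it is enough to find one $x$ with $\OO_x=\OO_s$ and $\Theta_\lambda(x)\neq0$. Let $r\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots; it is prime to $p$. Then $\xi=r\nu$ lies in $P^\vee$ and gives $\Phi_x=\Phi_s$. Theorem \ref{main}(2) applies unless $\Phi_s$ is of type $A_4+A_1$ in $E_7$. In that case Proposition \ref{witness} provides $x$.
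\end{proof}

So the bound in Prasad's question is attained by every irreducible character. By Nakano, Parshall and Vella \cite[Theorem 6.2.1]{NPV}, the support variety of the induced module $H^0(\lambda)$ in good characteristic $p$ is the closure of the Richardson orbit of $\Phi_s$. That variety can thus be read off from the zeros of the complex character on elements of order $p$.

For composite orders there are further zeros (Example \ref{composite}), but they are rare.

\begin{corollary}\label{allorders}
Let $\Psi,\Psi'$ be Levi subsystems, with $\Psi$ not of type $A_4+A_1$ in $E_7$. For any integer $d\geq1$, consider the pairs $(x,s)$ with $x^d$ central, $s^d=1$, $\Phi_x=\Psi$ and $\Phi_s=\Psi'$. If $\OO_\Psi\not\leq\OO_{\Psi'}$, then $q_{x,s}=0$ for all of them. If $\OO_\Psi\leq\OO_{\Psi'}$, the proportion of them with $q_{x,s}=0$ tends to $0$ as $d\to\infty$.
\end{corollary}

\begin{proof}
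The first statement is proved like Theorem \ref{main}(1). For the second, let $L=P^\vee\cap\Psi^\perp$ and $L'=P\cap\Psi'^\perp$. With $x$ taken modulo the center, our pairs correspond to all but a proportion $O(1/d)$ of the elements $(\xi,\nu)$ of $L/dL\times L'/dL'$.

The operator $F_{\nu,\xi}(\zeta)$ on $E_\Psi\otimes\eps$ is the value at $(\nu\otimes\xi)/d$ of a trigonometric polynomial on the compact torus $L'\otimes L\otimes\mathbb R/\Z$, and this polynomial does not depend on $d$. It is nonzero, by Theorem \ref{main} for one large prime. So its zero set is closed and has measure zero.

It remains to see that the points $(\nu\otimes\xi)/d$ equidistribute. For a nonzero integral bilinear form $B$, the mean of $\zeta^{B(\nu,\xi)}$ is the proportion of $\nu$ with $B(\nu,\cdot)\equiv0$ modulo $d$. This is $O(1/d)$, so Weyl's criterion applies.
\end{proof}

\section{Values of the polynomials in a Springer representation}\label{springer}

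By Lemma \ref{rankone}, we need to know at which points the polynomials in $\sigma(\OO)$ all vanish, over $\Q$ and modulo $p$.

Suppose that $G$ is not of type $A$. Since $p$ is good, the lattices $P,Q,P^\vee,Q^\vee$ then have the same $R$-span, on which $(\ ,\ )$ is $R$-valued. Let $S_R\subset S$ be the $R$-algebra generated by the linear forms $(\mu,\cdot)$ with $\mu\in P$. The inner product $\langle\ ,\ \rangle$ is $R$-valued on $S_R$. Recall that $\tau$ has \emph{defect zero} if $p$ does not divide $|W|/\dim\tau$. Its central idempotent $\theta$ then lies in $R[W]$, and $\theta R[W]$ is a matrix algebra over $R$.

\begin{prop}\label{values}
Let $\sigma=\sigma(\OO)\subset S^b$, let $\gamma\in V$, and let $\Psi=\Phi\cap\gamma^\perp$.
\begin{enumerate}
\item Some $f\in\sigma$ has $f(\gamma)\neq0$ if and only if $e_\Psi\in\overline\OO$.
\item Suppose that $G$ is not of type $A$, that $\sigma$ has defect zero, and that $\gamma$ is a reduced weight or coweight. If $e_\Psi\in\overline\OO$, then some $f\in\sigma\cap S_R$ has $f(\gamma)\in R^\times$.
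\end{enumerate}
\end{prop}

\begin{proof}
Evaluation at $\gamma$ is a $W_\Psi$-invariant linear form on $\sigma$. If it is nonzero, then $\sigma$ occurs in $\Ind_{W_\Psi}^W1=H^*(\BB_{e_\Psi},\Q)$, and $e_\Psi\in\overline\OO$ by (S3).

Now assume $e_\Psi\in\overline\OO$, and fix $e\in\OO$. We prove the rest of (1), with $k=\Q$, together with (2), with $k=\F_p$.

\emph{Step 1. Some $f\in\sigma$, lying in $S_R$ if $k=\F_p$, has nonzero image in $H^{2b}(\BB_e,k)$.}

For $k=\Q$ this is (S1). For $k=\F_p$ we use the Springer sheaf, the direct image of the constant sheaf under $T^*\BB\to\g$, shifted by $|\Phi|$. By \cite{AHJR}, over each of the rings $R,\Q,\F_p$ it is the Fourier--Sato transform of the intersection complex of the regular local system of $W$ on the regular semisimple set. The resulting action of $W$ is compatible with change of rings, and agrees with the usual action up to $\eps$.

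Let $\iota$ be a primitive idempotent of the matrix algebra $\theta R[W]$ belonging to $\sigma$. It cuts out direct summands $K_\Q$ and $K_{\F_p}$ of the Springer sheaves over $\Q$ and $\F_p$. Both are simple perverse sheaves, because $\Q[W]\iota$ and $\F_p[W]\iota$ are simple modules. By (S1), their stalks at any nilpotent $y$ are obtained by extension of scalars from the free $R$-module $\iota H^*(\BB_y,R)$. Now $K_\Q={\rm IC}(\overline\OO,\Q)$. So $K_{\F_p}$ has support $\overline\OO$ and is constant of rank one on $\OO$, whence $K_{\F_p}={\rm IC}(\overline\OO,\F_p)$.

The hypercohomology of this complex in its lowest degree, $-\dim\OO$, is $H^0(\OO,\F_p)$, which maps isomorphically to the stalk at $e$. As $|\Phi|-\dim\OO=2b$, the restriction map
\[
H^{2b}(\BB,\F_p)=H^{2b}(T^*\BB,\F_p)\longrightarrow H^{2b}(\BB_e,\F_p)
\]
is nonzero. A good prime is not a torsion prime for $G$, so $S^b_R\to H^{2b}(\BB,R)$ is onto \cite{De}. Finally $S_R^b=(\sigma\cap S_R)\oplus(1-\theta)S^b_R$, and by (S1) the second summand maps to zero in $H^{2b}(\BB_e,R)$. This proves Step 1.

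\emph{Step 2. The class of $f$ is also nonzero on $Y=\BB_{e_\Psi}$.}

Otherwise it vanishes on an open neighborhood of $Y$ in $\BB$. Since $\BB$ is compact, this neighborhood contains $\BB_y$ for all $y$ near $e_\Psi$. It therefore contains $\BB_{ge}=g\BB_e$ for some $g\in G$. As $G$ is connected, $g$ acts trivially on $H^*(\BB,k)$, and we contradict Step 1.

\emph{Step 3. Localization.}

Multiply $\gamma$ by an integer invertible in $k$, so that $\gamma\in Q^\vee$. Take $e_\Psi$ to be a sum of simple root vectors for $\Psi$. The circle $U$ acts on $\BB$ through $\gamma$ and preserves $Y$. On each Bruhat cell it acts linearly with weights $(\alpha,\gamma)$, and these are zero or invertible in $k$. So the stabilizer of a point which is not fixed is finite, of order invertible in $k$.

By the localization theorem, the kernel of $H^*_U(Y,k)\to H^*_U(Y^U,k)$ is torsion over $H^*_U({\rm pt},k)=k[u]$. But $H^*_U(Y,k)$ is free over $k[u]$, because $Y$ has no odd cohomology. Hence this map is injective.

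Each component of $\BB^U$ is a flag variety of the Levi subgroup with roots $\Psi$. It meets $Y$ in a single point, which is fixed by $T$, because $e_\Psi$ is regular in the Levi subalgebra. Now $f$ defines a class in $H^{2b}_U(\BB,k)$, as a polynomial in the equivariant Chern classes of line bundles. At the $T$-fixed point indexed by $w$, this class restricts to $\pm f(w^{-1}\gamma)u^b$. By Step 2 it is nonzero on $Y$. So $(wf)(\gamma)=f(w^{-1}\gamma)$ is nonzero in $k$ for some $w$.
\end{proof}

\begin{corollary}\label{charzero}
Suppose that $\OO_x\leq\OO_s$, and let $\sigma^+=\sigma(\OO_x^*)$. Then $e_{\Phi_x}$ and $e_{\Phi_s}$ lie in the closure of $\OO_x^*$, and $A_{b(\sigma^+)}(\nu,\xi)$ is nonzero on $\sigma^+$.
\end{corollary}

\begin{proof}
By (S4), we have $Ge_{\Phi_s}\leq(Ge_{\Phi_s})^{**}=\OO_s^*\leq\OO_x^*$, and likewise $Ge_{\Phi_x}\leq\OO_x^*$. Now apply Proposition \ref{values}(1) to $\nu$ and to $\xi$, and use Lemma \ref{rankone}.
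\end{proof}

Let us call an irreducible representation $\tau$ \emph{$p$-primitive} if it contains an $R[W]$-lattice $\Lambda$ with the following property: for all reduced $\nu$ and $\xi$, if $A_{b(\tau)}(\nu,\xi)$ is nonzero on $\Lambda$, then it is nonzero on $\Lambda/p\Lambda$.

\begin{corollary}\label{primitive}
The sign character is $p$-primitive. If $G$ is not of type $A$, then every $\sigma(\OO)$ of defect zero is $p$-primitive.
\end{corollary}

\begin{proof}
On $\eps$, the element $A_{|\Phi^+|}(\nu,\xi)$ is the scalar
\[
\prod_{\alpha\in\Phi^+}\frac{(\nu,\alpha^\vee)(\xi,\alpha)}{(\rho,\alpha^\vee)} .
\]
Indeed, it is anti-invariant of degree $|\Phi^+|$ in each variable, and the Weyl denominator formula gives its value at $\nu=\rho$. This scalar lies in $R$ by Lemma \ref{leading}, and its numerator is zero or prime to $p$. So it is zero or a unit.

For $\sigma=\sigma(\OO)\subset S^b$, take $\Lambda=\sigma\cap S_R$. Suppose that $A_b(\nu,\xi)$ is nonzero on $\sigma$. By Lemma \ref{rankone}, $\sigma$ vanishes identically neither at $\xi$ nor at $\nu$. The two parts of Proposition \ref{values} then give $f,g\in\Lambda$ such that $f(\xi)$ and $g(\nu)$ are units. By Lemma \ref{rankone} again, $\langle A_b(\nu,\xi)f,g\rangle$ is a unit. Hence $A_b(\nu,\xi)f\notin p\Lambda$.
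\end{proof}

Combining \eqref{dual}, Corollaries \ref{charzero} and \ref{primitive}, and Lemma \ref{leading}, we obtain the following.

\begin{prop}\label{generic}
Assertion \eqref{goal} holds if $G$ is not of type $A$, the representation $E_x$ has defect zero, and $\Phi_x$ is not of type $A_4+A_1$ in $E_7$ or $E_8$. \qed
\end{prop}

\section{Examples}\label{examples}

\begin{example}
Let $G=\SL_n(\C)$. Let $\mathbf a$ be the partition of $n$ formed by the multiplicities of the eigenvalues of $x$. Let $\mathbf b$ be the partition formed by the multiplicities of the residues of the numbers $\lambda_i+n-i$ modulo $p$. The Jordan types of $\OO_x$ and $\OO_s$ are the transposes of $\mathbf a$ and $\mathbf b$. The criterion for non-vanishing is therefore $\mathbf b\leq\mathbf a$ in the dominance order, and $\Theta_\lambda(x)\neq0$ whenever $\mathbf b=\mathbf a$. The case $\mathbf a=\mathbf b=(1^n)$ is Chebotarev's theorem.

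For $\mathbf a=(4,1,1)$ and $\mathbf b=(3,3)$, the two centralizers have equal dimension. For $\mathbf a=(5,1,1)$ and $\mathbf b=(4,3)$, the centralizer of $s$ is the smaller one. In both cases all the character values are zero.
\end{example}

\begin{example}
The hypersurface in Theorem \ref{main}(3) can contain dominant weights. Take $G=\SL_4(\C)$, $p=2$, and $x$ a multiple of ${\rm diag}(1,1,1,-1)$. The representation $\wedge^2\C^4$ has $\mathbf b=(2,2)<(3,1)=\mathbf a$, and the trace of $x$ on it is $0$.
\end{example}

\begin{example}\label{composite}
The order has to be prime. Take $G=\SL_3(\C)$, $d=6$, $\lambda=\rho$, and $x$ a multiple of ${\rm diag}(1,-1,e^{2\pi i/6})$. Both $x$ and $s$ are regular, but $\Theta_\rho(x)=\prod_{i<j}(x_i+x_j)=0$.
\end{example}

\part*{Part B: The remaining cases}

\section{Classical groups}\label{classical}

\begin{prop}
Assertion \eqref{goal} holds for all classical groups and all good primes.
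\end{prop}

\begin{proof}
We use the standard coordinates, in which weights and coweights are paired by the dot product. We may choose $\xi$ and $\nu$ to have integer coordinates, lying in $[0,p)$ in type $A$, and in $(-p/2,p/2)$ in the other types, where $p$ is odd. Such vectors are reduced. Put
\[
H(z)=\sum_{w\in W}\eps(w)z^{\nu\cdot w\xi}\,w\Pi_x ,
\]
a polynomial in the coordinates $X_1,\dots,X_n$. By \eqref{dual}, Corollary \ref{charzero} and Lemma \ref{leading}, $H(z)$ is not identically zero. We must show that $H(\zeta)\neq0$.

Up to a scalar, $\Pi_x$ is the alternating sum over $W_x$ of a monomial $X^\delta$. The exponents are $0,1,2,\dots$ on each set of coordinates which carries a factor of type $A$. On the coordinates where $\xi$ vanishes they are $1,3,5,\dots$ in types $B$ and $C$, and $0,2,4,\dots$ in type $D$. So $H(z)$ is a nonzero multiple of $\sum_w\eps(w)z^{\nu\cdot w\xi}\,wX^\delta$.

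Let $C(z)$ be the coefficient of $X^\delta$ in this sum. Up to sign, the other coefficients are obtained by replacing the pair $(\xi,\delta)$ by its $W$-conjugates. Put $J_k=\{j:\delta_j=k\}$ and
\[
D_k=\det\big(z^{\xi_i\nu_j}\big)_{i,j\in J_k},\qquad
D_k^\pm=\det\big(z^{\xi_i\nu_j}\pm z^{-\xi_i\nu_j}\big)_{i,j\in J_k},
\]
\[
C'=\prod_{k\ \rm even}D_k^-\prod_{k\ \rm odd}D_k^+,\qquad
C''=\prod_{k\ \rm even}D_k^+\prod_{k\ \rm odd}D_k^- .
\]
Summing over the $w$ with $wX^\delta=\pm X^\delta$, we find that $C=\prod_kD_k$ in type $A$, that $C=C'$ in types $B$ and $C$, and that $C=\frac12(C'+C'')$ in type $D$.

Let $m=|J_k|$, and let $\Delta$ denote the Vandermonde product over $J_k$. The expansions of $D_k,D_k^+,D_k^-$ in powers of $z-1$ begin in degrees $\binom m2$, $m^2-m$, $m^2$, with the coefficients
\[
\frac{\Delta(\xi_j)\Delta(\nu_j)}{\prod_{i<m}i!},\qquad
\frac{2^m\Delta(\xi_j^2)\Delta(\nu_j^2)}{\prod_{i<m}(2i)!},\qquad
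\frac{2^m\Delta(\xi_j^2)\Delta(\nu_j^2)\prod_{j\in J_k}\xi_j\nu_j}{\prod_{i<m}(2i+1)!}.
\]
If a numerator is zero, the matrix has a row or column which is zero, or repeated up to sign, and the determinant is identically zero. Otherwise the numerator is prime to $p$, and so is the coefficient, since it is an integer. Thus a product of these determinants is either identically zero, or has its first nonzero coefficient prime to $p$. In the second case it does not vanish at $\zeta$. This settles types $A$, $B$ and $C$.

In type $D$, suppose that $H(\zeta)=0$, and choose the conjugate of $(\xi,\delta)$ so that $C\neq0$. Since $C(\zeta)=0$, both $C'$ and $C''$ are nonzero, they vanish to the same order at $z=1$, and the ratio $\kappa$ of their first nonzero coefficients is $-1$ modulo $p$.

In particular no $\xi_j$ or $\nu_j$ is zero. The sets $\{|\xi_j|:j\in J_k\}$, which have $|J_k|$ elements, therefore decrease with $k$. The difference of the two orders of vanishing is $|J_0|-|J_1|+|J_2|-\cdots$. As it is zero, these sets are the same for $J_{2i}$ and $J_{2i+1}$, for every $i$.

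If the sets $\{|\nu_j|:j\in J_k\}$ also agree for all pairs $J_{2i},J_{2i+1}$, then $C''=\pm C'$. So $C=C'$, which does not vanish at $\zeta$, a contradiction. Otherwise there are $j\in J_{2i}$ and $j'\in J_{2i+1}$ such that $|\nu_j|$ does not occur on $J_{2i+1}$ and $|\nu_{j'}|$ does not occur on $J_{2i}$. Apply the transposition $(j\,j')$ to $(\xi,\delta)$. The new $C'$ and $C''$ are again nonzero, and $\kappa$ is multiplied by $(\nu_{j'}/\nu_j)^2$, which is not $1$ modulo $p$. So the new coefficient does not vanish at $\zeta$, again a contradiction.
\end{proof}

\section{Exceptional groups}\label{exceptional}

Two situations are not covered by Proposition \ref{generic}. Throughout this section we assume $\OO_x\leq\OO_s$, and we write $\sigma=E_x\otimes\eps$ and $b=b(\sigma)$.

\subsection{Good primes dividing $|W|$}
These are $p=5$ for $E_6$, $p=5,7$ for $E_7$, and $p=7$ for $E_8$. In each case $p^2\nmid|W|$, so by Proposition \ref{generic} we may assume that $p\nmid\dim\sigma$. For $E_8$ and $p=7$, inequality \eqref{serre} shows that $\Phi_x$ has at least $14$ positive roots, so it is not of type $A_4+A_1$. Thus $\sigma=\sigma(\OO_x^*)$ in all these cases.

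Write $\OO_x=G\OO_0$, with $\OO_0$ distinguished in a Levi subalgebra whose Weyl group is $W_0$. Put $\sigma_0=\sigma(\OO_0^*)=\sigma(\OO_0)\otimes\eps$. By (S2) and (S4), $\sigma=j(\sigma_0)$. Decompose $W_0=\prod_i W_i$, $\OO_0=\prod_i\OO_i$ and $\sigma_0=\boxtimes_i\,\sigma_i$ according to the simple factors, $i\geq1$.

\begin{lemma}\label{factors}
Each $\sigma_i$ is $p$-primitive.
\end{lemma}

\begin{proof}
For a factor of type $A$, $\sigma_i$ is the sign character. For the other factors, it is enough by Corollary \ref{primitive} to show that $\sigma_i$ has defect zero. This is clear unless $p$ divides $|W_i|$.

The constituent $\sigma$ of $\Ind_{W_0}^W\sigma_0$ has a nonzero $W_x$-invariant vector. By Mackey's formula, $\sigma_i$ has a nonzero vector fixed by the stabilizer in $W_i$ of some $w\xi$. So $\sigma(\OO_i)$ contains a nonzero polynomial which is anti-invariant under this stabilizer. Its degree $b(\sigma(\OO_i))$ is then at least the bound \eqref{serre} for the factor. The table lists these bounds for the factors with $p\mid|W_i|$, together with the values of $b(\sigma(\OO_i))$ for distinguished orbits \cite[Ch.~13]{Ca}.
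\[
\begin{array}{c|c|c|l}
\text{factor}&\text{bound, }p=5&\text{bound, }p=7&\text{values for distinguished orbits}\\ \hline
D_5&2&&0,1\\
D_6&4&&0,1,2\\
D_7&&3&0,1,2\\
E_6&5&&0,1,3\\
E_7&10&6&0,1,2,3,5,7\\
E_8&&14&0,1,\dots,8,10,16
\end{array}
\]
The only possibilities are $p=7$ with $\OO_i=E_7(a_5)$ or $E_8(a_7)$. The dimension of $\sigma_i$ is then $315$ or $4480$, and both are divisible by $7$.
\end{proof}

\begin{lemma}\label{blocks}
Let $\tau\neq\sigma$ be a constituent of $\Ind_{W_0}^W\sigma_0$ with $\tau^{W_x}\neq0$. Then $\tau$ and $\sigma$ lie in different $p$-blocks of $W$.
\end{lemma}

\begin{proof}
The representation $\tau\otimes\eps$ occurs in $\Ind_{W_0}^W\sigma(\OO_0)$, and it has a nonzero $W_x$-anti-invariant vector. By (S3), $\OO_x\leq\supp(\tau\otimes\eps)\leq\OO_x$. So $\tau\otimes\eps$ corresponds to a nontrivial local system on $\OO_x$.

Consider the special orbits $\OO$ with $p\nmid\dim\sigma(\OO)$ which carry a second Springer representation. By the tables in \cite[\S13.3]{Ca}, there is none in $E_6$. In the other cases the dimensions of $\sigma(\OO)$ and of the second representation are as follows.
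\[
\begin{array}{l|l|l}
&\text{(i)}&\text{(ii)}\\ \hline
E_7,\ p=5&(189,15)&(56,21),\ (378,84),\ (512,512)\\
E_7,\ p=7&(120,105),\ (405,189)&(512,512)\\
E_8,\ p=7&(3240,1050),\ (6075,700)&(3240,972),\ (4096,4096)
\end{array}
\]
In column (i) the second representation has defect zero, so it is alone in its block. In column (ii) the two $b$-invariants have opposite parity, so the central element $-1\in W$ acts by opposite signs. In both cases the blocks differ, and this remains so after tensoring with $\eps$.
\end{proof}

Let $\Lambda_0\subset\sigma_0$ be the tensor product of the lattices given by Lemma \ref{factors}, and put
\[
I=\Ind_{W_0}^W\Lambda_0=\bigoplus_{u\in W/W_0}u\Lambda_0 .
\]
The component of $F_{\nu,\xi}(z)$ from $u\Lambda_0$ to $u'\Lambda_0$ is a power of $z$ times the tensor product of the corresponding elements $F$ for the groups $W_i$. These are formed with the projections of $u'^{-1}\nu$ and $u^{-1}\xi$, which are reduced. By Lemmas \ref{leading} and \ref{factors}, each component of $A_b(\nu,\xi)$ on $I$ is therefore either zero, or nonzero modulo $p$. By Corollary \ref{charzero}, they are not all zero. So $A_b(\nu,\xi)$ is nonzero on $I/pI$.

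Let $\theta\in R[W]$ be the idempotent of the block of $\sigma$, so that $I=\theta I\oplus(1-\theta)I$. Every constituent of $I\otimes\Q$ other than $\sigma$ has $b$-invariant greater than $b$. Hence $A_b(\nu,\xi)$ vanishes on $(1-\theta)I$, and so it is nonzero modulo $p$ on $\theta I$. By Lemma \ref{leading}, $F_{\nu,\xi}(\zeta)$ is nonzero on some constituent of $\theta I\otimes\Q$. That constituent has a nonzero $W_x$-invariant vector by \eqref{biinv}, so it is $\sigma$ by Lemma \ref{blocks}. This proves \eqref{goal}.

\subsection{The centralizer $A_4+A_1$ in $E_8$}
Here $p\geq11$, as we saw above, so $p\nmid|W|$. We have $\OO_x=E_6(a_1)+A_1$ and $\sigma=\phi_{4096,27}$.

Decompose $V=V'\oplus V''$ according to a subsystem $E_6+A_2$. Take coordinates $y_1,y_2,y_3$ with sum zero on $V''$, so that the roots of $A_2$ are the $y_i-y_j$. Let $W_0=W(E_6)\times\langle(1\,2)\rangle$. The representation $\sigma'=V'\otimes\eps$ of $W(E_6)$ occurs among the harmonic polynomials on $V'$ in the degrees $36-m_i=25,28,\dots$. So, among all polynomials on $V'$, it occurs once in degree $25$ and in no other degree below $27$. We identify $\sigma'$ with the copy in degree $25$, and put $\sigma_0=\sigma'\cdot(y_1-y_2)$. By (S2) and (S4), $\sigma^+=\sigma(\OO_x^*)$ is equal to $j(\sigma_0)$.

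For $e\in\OO_x$, (S3) gives $H^*(\BB_e,\Q)=\Ind_{W_0}^W(1\oplus V')$. The constituent $E_x$ does not occur in $\Ind_{W_0}^W1$, since the orbit $E_6+A_1$ is strictly larger than $\OO_x$. So $E_x$ occurs in $\Ind_{W_0}^WV'$, and the restriction of $\sigma$ to $W_0$ contains $\sigma_0$. But the only copy of $\sigma_0$ in $S^{27}$ is $\sigma'\cdot(y_1-y_2)y_3$. Hence $\sigma$ occurs exactly once in $S^{27}$, and it contains this copy.

Let $\gamma$ be $\xi$ or $\nu$. By Corollary \ref{charzero} and Proposition \ref{values}(2), some element of $\sigma^+\cap S_R$ has a unit value at $\gamma$. This lattice is irreducible modulo $p$, so it is spanned by the $W$-translates of $g\cdot(y_1-y_2)$, for any $g\in\sigma'\cap S_R$ not divisible by $p$. Thus $g$ and $y_1-y_2$ both take unit values at some $w\gamma$.

If the three polynomials $(y_i-y_j)y_k$, with $\{i,j,k\}=\{1,2,3\}$, vanish at a point over $\F_p$, then $y_1y_2=y_1y_3=y_2y_3$. Together with $y_1+y_2+y_3=0$, this forces $y_1=y_2=y_3=0$. So one of the elements $g\cdot(y_i-y_j)y_k$ of $\sigma\cap S_R$ has a unit value at $w\gamma$.

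Therefore $\sigma\cap S_R$ contains a polynomial with a unit value at $\xi$, and one with a unit value at $\nu$. Lemmas \ref{rankone} and \ref{leading} now give \eqref{goal}. This completes the proof of parts (2) and (3) of Theorem \ref{main}.

\section{The centralizer $A_4+A_1$ in $E_7$}\label{E7}

Let $G$ be of type $E_7$, with simple roots $\alpha_i$ and fundamental weights $\omega_i$ numbered as in Bourbaki. The Levi subsystems of type $A_4+A_1$ form one conjugacy class. Let $\Psi$ be one of them, and let $\sigma=E_\Psi\otimes\eps=\phi_{512,12}$. For $t\in\wT$ put $\Phi_t=\{\alpha:\alpha^\vee(t)=1\}$, with Weyl group $W_t$. Let $Z$ be the two-dimensional torus of all $t$ with $\Phi_t\supset\Psi$. For $\xi\in P^\vee$, define
\[
f_\xi(t)=\sum_{w\in W}(w\xi-\xi)(t)\;\sigma(w)\in\End(\sigma\otimes\C)\qquad(t\in Z).
\]
If $\nu\in P$ is orthogonal to $\Psi$, then $f_\xi(\nu(z))$ is the action of $F_{\nu,\xi}(z)$ on $\sigma$.

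\begin{lemma}\label{orders}
Let $t\in Z$ with $\Phi_t\neq\Psi$. Then $f_\xi$ vanishes at $t$. The order of vanishing is at least $12$ if $\Phi_t=E_7$, at least $5$ if $\Phi_t$ is of type $E_6$, and at least $2$ if $\Phi_t$ is of type $A_6$ or $D_5+A_1$.
\end{lemma}

\begin{proof}
Let $\sigma_t\subset\sigma$ be the irreducible $W_t$-module generated by $\Pi_\Psi$. For $Y\in V\otimes\C$ put
\[
h(Y)=\sum_w(w\xi-\xi)(t)\,e^{(Y,w\xi)}\sigma(w).
\]
Then $h(uY)=\sigma(u)h(Y)$ for $u\in W_t$. So the composite of $h$ with the orthogonal projection onto $\sigma_t$ vanishes at $0$ to order at least $b(\sigma_t)$, the invariant being taken for $W_t$. For $Y\perp\Psi$ we have $h(Y)=e^{(Y,\xi)}f_\xi(t\exp Y)$, and the image of this operator lies in $\sigma^{W_\Psi}\subset\sigma_t$. So $f_\xi$ vanishes at $t$ to order at least $b(\sigma_t)$.

The polynomial $\Pi_\Psi$ is not anti-invariant under $W_t$, so $\sigma_t$ is nontrivial and $b(\sigma_t)\geq1$. In the four listed cases, $\sigma_t$ is respectively $\phi_{512,12}$, $\phi_{60,11}\otimes\eps=\phi_{60,5}$, the representation $(5,2)$ of $S_7$, and the representation $\{(3),(2)\}$ of $W(D_5)$. Their $b$-invariants are $12,5,2,2$.
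\end{proof}

In applying the lemma we use that a simply laced root system of rank $6$ is of type $E_6$ if it has $36$ positive roots, and of type $A_6$ or $D_5+A_1$ if it has $21$.

\begin{prop}\label{counter}
Let $\xi=\omega_5+\omega_7$ and $\nu=\omega_2+\omega_3$. For every prime $p\geq7$, both $\Phi_x$ and $\Phi_s$ are of type $A_4+A_1$, so that $\OO_x=\OO_s$. Nevertheless $\Theta_\lambda(x)=0$ for all $\lambda\in P^+(s)$.
\end{prop}

\begin{proof}
The highest root takes the value $4$ on $\xi$ and $5$ on $\nu$, which gives the first statement. We show that $F_{\nu,\xi}(z)$ vanishes identically on $\sigma$, by counting its zeros.

Take $\Psi=\Phi\cap\nu^\perp$. The $52$ positive roots outside $\Psi$ take the values $1,2,3,4,5$ on $\nu$, with multiplicities $15,20,10,5,2$. By Lemma \ref{orders}, $f_\xi(\nu(z))$ vanishes at the roots of unity of order $1,2,3,4,5$ to order at least $12,5,2,1,1$ respectively. This gives at least
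\[
12+5+2\cdot2+2\cdot1+4\cdot1=27
\]
zeros in $\C^\times$.

On the other hand $(\nu,\xi)=14$, so the numbers $(\nu,w\xi)$ are integers in $[-14,14]$. The value $14$ is attained exactly for $w\in W_sW_x$. The corresponding coefficient is thus a multiple of the product of the projections onto the $W_s$-invariants and the $W_x$-invariants of $\sigma$. It vanishes if $\sum_{u\in W_s}\eps(u)u\Pi_x=0$.

Now $\Phi_x$ has simple roots $\alpha_1,\dots,\alpha_4,\alpha_6$. So $\Pi_x$ is the product of $\alpha_6$ and a polynomial invariant under the subgroup $\langle s_{\alpha_6},s_{\alpha_7}\rangle\cong S_3$ of $W_s$. The alternating sum of a linear form over this subgroup is zero. Hence the top coefficient vanishes, and so does the bottom one, because $-1\in W$.

The remaining values of $(\nu,w\xi)$ lie in $[-13,13]$. A nonzero matrix entry of $f_\xi(\nu(z))$ could therefore have at most $26$ zeros in $\C^\times$. So all entries vanish, and Proposition \ref{poly} finishes the proof.
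\end{proof}

One choice of $x$ does work for every $s$ of this type, as was needed in Corollary \ref{support}.

\begin{prop}\label{witness}
Let $p\geq5$ and $\xi=\omega_3+\omega_7$. Then $\Phi_x$ is of type $A_4+A_1$, and $q_{x,s}$ is a nonzero constant for every $s$ with $\Phi_s$ of type $A_4+A_1$.
\end{prop}

\begin{proof}
Take $\Psi=\Phi\cap\xi^\perp$. It equals $\Phi_x$, because the highest root takes the value $4$ on $\xi$. After conjugating $s$, it is enough to show that $f_\xi(t)\neq0$ whenever $\Phi_t=\Psi$.

Use the coordinates $u=\alpha_3^\vee(t)$ and $v=\alpha_7^\vee(t)$ on $Z$. The positive coroots outside $\Psi^\vee$ restrict to the characters $u,u^2,v,uv,u^2v,u^3v$, with multiplicities $20,5,5,10,10,2$. By Lemma \ref{orders}, each matrix entry of $f_\xi$ is divisible by
\[
D=(u-1)^5(u+1)(v-1)(uv-1)^2(u^2v-1)^2(u^3v-1).
\]
The function $f_\xi$ is not zero, since the top coefficient of $f_\xi(\xi(z))$ is $\sum_{w\in W_\Psi}\sigma(w)$. Let $Dg$ be a nonzero entry. As $D$ vanishes at the identity only to order $11$, Lemma \ref{orders} gives $g(1,1)=0$.

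For a cocharacter $\gamma$ of $Z$, define the $\gamma$-width of a Laurent polynomial as the difference between the largest and the smallest $\gamma$-degree of its monomials. Widths add under multiplication. The $\gamma$-width of $Dg$ is at most $2(\gamma^+,\xi)$, where $\gamma^+$ is the dominant conjugate of $\gamma$.

The weight $\gamma=\omega_3-\omega_7$ has squared length $7/2$, so $\gamma^+=\omega_2$, and the bound is $11$. This is also the width of $D$. Hence $g$ is a monomial times a polynomial in $uv$. For $\gamma=\omega_7$ the bound is $7$, and $D$ has width $6$. So $g$ is a nonzero constant times a monomial times $uv-1$. All the zeros of $Dg$ therefore lie at points with $\Phi_t\neq\Psi$.
\end{proof}

\end{document}
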